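# The irreducibility of the moduli space of rank 2 sheaves with arbitrary determinant on a smooth surface in $\mathbb P^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S\subset\mathbb P^3$ be any smooth surface of degree $d\ge5$ and $L$ any line bundle on it. We consider the moduli space of semistable sheaves of rank 2 with determinant $L$. On a quintic it is irreducible and normal for $c_2-L^2/4>12=3p_g$, and this bound is sharp. For $d\ge 6$ the same holds for $c_2-L^2/4\ge5p_g$, while irreducibility fails at $3p_g$.

## Introduction

By theorems of Gieseker and Li [GL] and O'Grady [O], the moduli space of stable rank 2 bundles on a polarized surface is irreducible for large $c_2$. For trivial determinant on a complete intersection of high degree, O'Grady gave the bound $c_2>95K^2+11\chi(\mathcal O_S)+1$. Nijsse [N] showed that $c_2\ge16$ suffices for determinant $K$ on a quintic with Picard group $\mathbb Z$. He asked about special quintics and about surfaces of higher degree. Mestrano and Simpson [MS1, MS2] settled all $c_2$ for determinant $K$ on a very general quintic, and Pal [P] treated determinant $\mathcal O(1)$ on a very general sextic.

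In all these effective results the determinant is a multiple of the hyperplane class $H$. We put no condition on the determinant or on the Picard group.

**Theorem.** *Let $S\subset\mathbb P^3_{\mathbb C}$ be a smooth surface of degree $d\ge5$, let $L$ be a line bundle on $S$, and put $c=c_2-L^2/4$. Assume*
$$c>12\quad\text{if } d=5,\qquad\qquad c\ge5\tbinom{d-1}{3}\quad\text{if } d\ge6.\tag{$*$}$$
*Then the Gieseker moduli space of $H$-semistable sheaves of rank 2 with determinant $L$ and second Chern class $c_2$ is irreducible and normal, of dimension $4c-3\chi(\mathcal O_S)$. The $\mu$-stable vector bundles form a dense open subset.*

For determinant $K$ on a quintic the condition reads $c_2\ge14$. On every $S$ the moduli space is reducible for $L=\mathcal O$ and $c_2=3p_g$. So for quintics $(*)$ is the best bound valid for all determinants. For $d\ge6$ it is within a factor $5/3$ of the best, and we do not close that gap.

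Normality is proved by counting obstructed sheaves through their spectral covers, following Donaldson [D] and [MS1]. The main difficulty is connectedness. Nijsse obtains it from sections given by Riemann–Roch, but for arbitrary $L$ no twist of small degree need have sections. We therefore retain only the class of $L$ in $H^2(S,\mathbb Z/2)$ and move the surface, passing through twisted sheaves. Monodromy then replaces $L$ by $0$, $H$ or $H+\Gamma$, where $\Gamma$ is a curve of degree at most 4. Deforming a surface until a Brauer class vanishes is an idea of de Jong [dJ], and Yoshioka [Y] used twisted sheaves in a similar way on K3 surfaces.

## §1 The boundary of the moduli space on a general surface

Put $k=d-4$, so that $K=kH$, and
$$p=p_g=\tbinom{d-1}3,\qquad \chi=p+1,\qquad g=\tbinom{d-1}2 .$$
The letters $E,F,G$ denote torsion-free sheaves of rank 2, and $c(F)=c_2(F)-c_1(F)^2/4$. Stability means $\mu$-stability unless Gieseker is named.

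The *type* of a saturated rank one subsheaf $A\subset F$ is $\xi=c_1(F/A)-c_1(A)$. The minimum of $\xi H$ over all such subsheaves is $\operatorname{gap}(F)$. Thus $F$ is semistable if and only if $\operatorname{gap}(F)\ge0$.

Let $\mathcal M(c)=\mathcal M_S(L,c)$ be the stack of semistable sheaves with determinant $L$ and $c(F)=c$. We always assume $c+L^2/4\in\mathbb Z$. The *number of moduli* of a family is its dimension as a stack, scalar automorphisms being disregarded.

We use four known facts.

**(A)** Let $h(F)$ be the dimension of the space of traceless maps $F\to F\otimes K$. Near $F$, the stack of torsion-free sheaves is cut out by $h(F)$ equations in a smooth stack with $4c(F)-3\chi+h(F)$ moduli (see [HL, §4.5]). We call $F$ *obstructed* if $h(F)>0$.

**(B)** The subsheaves of colength $m>0$ of a rank 2 bundle form an irreducible variety of dimension $3m$. Those with quotient supported at a given point form an irreducible variety of dimension $2m-1$. For a line bundle the dimensions are $2m$ and $m-1$ [EL].

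**(C)** In an irreducible family, the locus of non-locally free sheaves is empty or has codimension at most one [O, Prop. 3.3].

**(D)** Let $f$ be the convex function which interpolates $f(j)=h^0(\mathcal O_S(j))$ linearly between the integers. Then $h^0(N)\le f(NH/d)$ for every line bundle $N$.

To see (D), let $C$ be a smooth plane section and $b_j=h^0(\mathcal O_C(j))$. By Noether's theorem [Ha], a line bundle on $C$ of degree $jd-e$, with $1\le j\le d-3$ and $0\le e\le d$, has at most $\max(b_j-e,b_{j-1})$ sections. Together with Riemann–Roch this bounds $h^0$ on $C$ by the linear interpolation of the $b_j$. Now sum over the restrictions of $N,N(-1),\dots$

Let $G$ be semistable with $c(G)\le c$. By (B), the subsheaves $F\subset G^{**}$ of finite colength with $c(F)=c$ lie in one connected component $X$ of $\mathcal M(c)$. We say that $G$ *belongs to* $X$. This component does not change when $G$ moves in a connected family.

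Our first statement extends the count in [N, Prop. 1.1]. For $\xi\equiv L \bmod 2$, let $A=(L-\xi)/2$ and $B=A+\xi$. Let $V(\xi,c)$ be the stack of extensions
$$0\to A\to F\to I_Z\otimes B\to0,\qquad \operatorname{length}Z=\ell:=c+\xi^2/4 .$$

**Proposition (1.1).** *The open part of $V(\xi,c)$ where $h^0(I_Z(K+\xi))=0$ is empty or irreducible, with*
$$v_1=3c+\xi^2/4-\xi K/2-\chi-1$$
*moduli. Its complement has at most*
$$v_2=v_1-\ell+h^0(K+\xi)=2c+h^0(K+\xi)-\xi K/2-\chi-1$$
*moduli. If $\ell>h^0(K+\xi)$, then $V(\xi,c)$ is irreducible and its general member is locally free.*

*Proof.* For fixed $Z$, Riemann–Roch and Serre duality show that the extensions have $\ell-\chi(K+\xi)+h^0(I_Z(K+\xi))-1$ moduli. This gives $v_1$.

By (B), the subschemes of length $\ell$ of a fixed curve form a family of dimension at most $\ell$. So the pairs consisting of $Z$ and a curve of $|K+\xi|$ through it have dimension at most $\ell+h^0(K+\xi)-1$. This gives $v_2$.

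Locally on the Hilbert scheme, $R\operatorname{Hom}(I_Z\otimes B,A)$ is a complex of vector bundles in degrees $0,1,2$. Hence every component of $V(\xi,c)$ has at least $v_1$ moduli, which proves irreducibility when $v_2<v_1$. In that case a general $Z$ satisfies the Cayley–Bacharach condition, so the general extension is locally free. ∎

A *modification* of a bundle $E$ along a smooth connected curve $C$ is the preimage in $E$ of a rank one subsheaf of $E|_C$. Its gap is at least $\operatorname{gap}(E)-CH$.

**Lemma (1.2).** *Let $G_1,G_2$ be modifications of $E$ along $C$. Suppose that $m_i=c-c(G_i)$ are nonnegative integers with $m_1+m_2\ge g(C)$. Then a connected family of modifications of $E$ joins a subsheaf of $G_1$ of colength $m_1$ to a subsheaf of $G_2$ of colength $m_2$.*

*Proof.* Let $M_i\subset E|_C$ define $G_i$. The difference map $C^{(m_1)}\times C^{(m_2)}\to\operatorname{Pic}^{m_1-m_2}C$ is surjective. So there are effective divisors $D_i$ of degree $m_i$ with $M_1(-D_1)\cong M_2(-D_2)=:M$. Take the family of all nonzero maps $M\to E|_C$. ∎

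**Corollary (1.3).** *Let $G$ be a bundle whose gap is at least $2d$ and is attained by a subsheaf of type $\xi$. There is a semistable bundle $G'$ with the same determinant, whose gap is attained by a subsheaf of type $\xi'=\xi-2H$, such that*
$$c(G')+\xi'^2/4\le c(G)+\xi^2/4 .$$
*If $c\ge c(G),c(G')$ and $2c\ge c(G)+c(G')+g$, then $G$ and $G'$ belong to the same component of $\mathcal M(c)$.*

*Proof.* Let $A$ be the subsheaf and $C$ a smooth plane section. Modify $G$ along the saturation of $A|_C$, obtaining $E\supset A$. Modify $E$ in the same way, obtaining $G'(-C)\supset A$. The length of the zero scheme of $A$ does not increase, which is the inequality. Both $G(-C)$ and $G'(-C)$ are modifications of $E$. All modifications of $E$ along $C$ are semistable, so Lemma (1.2) applies. ∎

We also need twisted sheaves [Li, Y]. For $w\in H^2(S,\mu_2)$, let $\mathcal M_S(w,c)$ be the stack of semistable $w$-twisted sheaves of rank 2 with trivial determinant and $c_2(R\mathcal Hom(F,F))=4c$. If $w=L\bmod2$, this is $\mathcal M_S(L,c)$. If $w$ does not come from $\operatorname{Pic}S$, there is no twisted sheaf of rank one. All sheaves are then stable, with infinite gap. Facts (A) and (B) remain valid, and the restriction to a curve can be untwisted by Tsen's theorem.

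**Theorem (1.4).** *Suppose $\operatorname{Pic}S=\mathbb ZH$, and let $X$ be a connected component of $\mathcal M_S(w,c)$. There are $c'\le c$ and a connected component $Y$ of $\mathcal M_S(w,c')$, consisting of vector bundles which belong to $X$, such that*

* *either $c'\le c_*:=\frac34\binom d3$,*
* *or some member of $Y$ has gap at most $\max(d,g-d)$.*

*Proof.* Among the sheaves belonging to $X$ choose one with the least invariant $c'$. This is possible by Bogomolov's inequality. Its connected component $Y$ consists of bundles, by minimality.

Suppose that both alternatives fail. Then $Y$ consists of stable bundles and has a projective coarse space. All its irreducible components have dimension at least $4c'-3\chi\ge3g-2$. Fix a smooth plane section $C$. The first two steps follow O'Grady.

*Step 1. Some $F|_C$, with $F\in Y$, is not semistable.*

Let $\theta$ be the push-forward to $Y$ of $c_2(\mathcal End\,\mathcal F)\cdot H$, where $\mathcal F$ is the universal bundle. This class is ample, by the argument of [O, Prop. 1.18]. Indeed, the bundles $\mathcal End_0F$ are polystable and have no sections. By Bogomolov's restriction theorem [HL, Thm. 7.3.5] and Serre vanishing, restriction to a smooth curve in $|nH|$, $n\gg0$, maps $Y$ injectively to the moduli space of stable bundles on that curve. The theta class pulls back to a positive multiple of $\theta$.

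If all $F|_C$ were semistable, $\theta$ would likewise be pulled back from the moduli space on $C$. That space has dimension $3g-3$, a contradiction.

Choose $F\in Y$ and a sequence of bundles $0\to M\to F|_C\to Q\to0$ with $\delta=\deg M-\deg Q>0$ maximal.

*Step 2. We have $\delta\le g-d$.*

Let $E=\ker(F\to Q)$. Then $F$ is the modification of $E(C)$ given by $Q\subset E(C)|_C$, with quotient $M(C)$. At this point the Quot scheme has dimension at least $\chi(Q^{-1}\otimes M(C))=\delta+d+1-g$.

We have $\operatorname{gap}(F)\ge2d$, since a finite gap is a multiple of $d$. So a component of the Quot scheme through our point gives semistable modifications. They lie in $Y$, hence are locally free. But a complete family of distinct line subbundles of a rank 2 bundle on a curve has dimension at most one [O, Lemma 1.15]. Thus $\delta+d+1-g\le1$.

*Step 3. The construction of a subsheaf.*

The locus in $Y$ where $\operatorname{Hom}(M,F|_C)\ne0$ is closed and nonempty. Its codimension is at most $1-\chi(M^{-1}\otimes F|_C)=\delta+2g-1$, so its dimension is at least $d-1$. Choose a smooth projective surface $P$ mapping generically finitely to this locus and carrying a family $\mathcal F$ with determinant trivial along $P$. By maximality of $\delta$, there is an exact sequence
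$$0\to\lambda^{-1}\boxtimes M\to\mathcal F|_{P\times C}\to\lambda\boxtimes Q\to0$$
with $\lambda\in\operatorname{Pic}P$. It gives $\theta=4\delta\lambda$ on $P$, so $\lambda$ is nef and big.

For $x\in C$, hence for all $x\in S$, the bundle $\mathcal F_x$ on $P$ has $c_1=0$ and $c_2=-\lambda^2<0$. By Bogomolov's theorem it is unstable. Its Harder–Narasimhan filtration at the generic point of $S$ gives a rational section of $\mathbb P(\mathcal F)$. So the Brauer class of $w$ vanishes, and we obtain a saturated subsheaf $\lambda'\boxtimes A\subset\mathcal F$ with $\lambda'$ of positive degree.

Let $\xi$ be its type on a general fibre $S$, and $\mathcal Z$ its zero scheme. Then
$$c_2(\mathcal End\,\mathcal F)=4[\mathcal Z]-(\xi-2\lambda')^2 .$$
Restricting to a general $P\times\{x\}$ gives $\lambda'^2\ge\lambda^2$, so $\lambda\lambda'\ge\lambda^2$ by the Hodge index theorem. Multiplying by $H$ and pushing to $P$ shows that $\delta\lambda-(\xi H)\lambda'$ is numerically equivalent to an effective divisor or zero. Intersecting with $\lambda$, and using $\xi H\ge0$, we find $\xi H\le\delta\le g-d$. This contradicts our assumption. ∎

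## §2 The normality of the moduli space

We count pairs $(G,[\varphi])$, where $G$ is a semistable bundle and $\varphi:G\to G\otimes K$ is nonzero, traceless and taken up to a scalar. The following lemma will handle non-normal spectral surfaces.

**Lemma (2.1).** *Let $E$ be a bundle and $D\ge0$ a divisor. Consider the sheaves $E(-D)\subset F\subset E$ for which $\det F\to\det E$ has divisor $D$. Suppose that all of them satisfy $c(F)\ge n_0$. Then the locally free ones with $c(F)=n$ form a family of dimension at most $2(n-n_0)+DH$.*

*Proof.* For locally free $F$ the inclusion $E(-D)\subset F$ is automatic, by Cramer's rule. We use induction on $DH$ and $n$. Let $W$ be the closure in $\operatorname{Quot}(E|_D)$ of an irreducible family of locally free $F$.

Suppose first that all members of $W$ are locally free. For a general plane section $C$, the spaces $H^0((E/F)|_C)$ form a quotient of a trivial bundle on $W$. Its degree on a curve in $W$ does not depend on $C$. If that degree is zero, all these restrictions are constant along the curve, and hence so is $F$. Restriction to $C$ is therefore a finite map from $W$ to the space of quotients of $E|_C$ with support cycle $C\cap D$. That space has dimension $DH$.

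Otherwise, by (C), $W$ contains an irreducible divisor of non-locally free sheaves. Let $F$ be its general member and $m\ge1$ the length of $F^{**}/F$. This quotient is supported on $D$, so for fixed $F^{**}$ it depends on at most $2m$ parameters by (B). There are two cases.

If $F^{**}\subset E(-\Gamma)$ for a curve $\Gamma$, apply induction to $F^{**}(\Gamma)$ and $D-2\Gamma$. This gives $\dim W\le1+2m+2(n-m-n_0)+DH-2$.

If not, $F^{**}/E(-D)$ is a cyclic module outside a finite set. Its quotient $F^{**}/F$ then depends on at most $2m-1$ parameters by (B). This gives $\dim W\le1+(2m-1)+2(n-m-n_0)+DH$. ∎

Put $\beta=8$ if $d=5$, and $\beta=h^0(2K)+g+kd-2$ if $d\ge6$.

**Proposition (2.4)** at the end of this section is the statement we are aiming for. It rests on the following count.

**Proposition (2.2).** *The pairs $(G,[\varphi])$ with $c(G)=n$ fall into two classes. The bundles occurring in the first class have at most $3n-\chi-1$ moduli. The pairs of the second class have at most $2n+\beta$ moduli.*

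*Proof.* Write $\varphi^2=b\in H^0(2K)$.

*Case 1: $b=t^2$ with $t\in H^0(K)$, possibly zero.*

The kernels $A_\pm$ of $\varphi\mp t$ are invariant, and $\varphi-t$ embeds $G/A_+$ in $A_-\otimes K$. So one of them, say $A$, has type $\xi$ with $0\le\xi H\le KH$. By the Hodge index theorem $\xi^2\le\xi K$.

If $h^0(I_Z(K+\xi))=0$, we put the pair in the first class, as $v_1\le3n-\chi-1$. All other pairs go in the second class. The traceless maps preserving $A$ form a space of dimension at most $p+h^0(K-\xi)$. So the remaining pairs of this case have at most
$$v_2+p+h^0(K-\xi)-1\le2n+h^0(K+\xi)+h^0(K-\xi)-3\le2n+h^0(2K)-2$$
moduli, by (D) and the convexity of $f$. This is at most $2n+\beta$.

*Case 2: $b$ is not a square.*

Write $\operatorname{div}b=2T+\Delta$ with $\Delta$ reduced. Put $N=K-T$ and $\tau=TH$. Since $\operatorname{Pic}S$ has no torsion, $\Delta\ne0$. Let $\Sigma$ be the normal double cover branched along $\Delta\in|2N|$, and let $q$ be the irregularity of its resolution.

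Divide $\varphi$ by the equation of $T$. We obtain a rational map $\psi:G\to G\otimes N$, with polar divisor $D\le T$. The bundle
$$E=\big(G+\psi(G\otimes N^{-1})\big)^{**}$$
is the direct image of a reflexive rank one sheaf on $\Sigma$. So for fixed $b$ the pair $(E,\psi)$ depends on at most $q$ parameters.

At a generic point of $D$, with local equation $s$, the matrix $s\psi$ has nonzero nilpotent reduction. Hence $G$ has a basis $e,s\psi e$ there, and $e,\psi e$ is a basis of $E$. Thus $G\subset E$ is one of the sheaves of Lemma (2.1).

Let $F$ be any sheaf as in that lemma. From $F\subset G(D)$ we get $\operatorname{gap}(F)\ge-2\tau$. Moreover $F$ is $\varphi$-invariant and has no invariant subsheaf of rank one, so $\operatorname{gap}(F)\ge-kd$. If a subsheaf of type $\xi$ destabilizes $F$, then
$$4c(F)\ge-\xi^2\ge-(\xi H)^2/d\ge-2\tau k .$$
We may therefore take $n_0=-\tau k/2$. It follows that the pairs with given $b$ have at most
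$$q+2n+\tau(k+1)\tag{1}$$
moduli.

*Suppose $d\ge6$.* The $H^1(\mathcal O)$ of the resolution of $\Sigma$ is anti-invariant, and injects into that of the preimage of a general plane section. So $q\le g-1+kd-\tau$. With $u=\tau/d\in[0,k]$, the divisor of $b$ depends on at most $f(2k-2u)+f(u)-2$ parameters by (D). The total is at most
$$2n+\big[f(2k-2u)+f(u)+ukd\big]+g+kd-3 .$$
The bracket is convex in $u$, with values $h^0(2K)+1$ and $h^0(2K)$ at the endpoints. This gives $2n+\beta$.

*Suppose $d=5$ and $T\neq0$.* Now $b$ is the restriction of a quadric. Along a component of $T$ its differential is a section of $N_S^*(2)=\mathcal O(-3)$, hence zero. So the quadric is a pair of distinct planes. Plane sections of $S$ are reduced, so $T$ is their common line. Such $b$ depend on two parameters. The pencil of planes through $T$ makes $\Sigma$ birational to a genus 3 fibration over $\mathbb P^1$, so $q\le3$. By (1) the total is at most $2n+7$.

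*Suppose $d=5$ and $T=0$.* By (1) and Lemma (2.3) below, these pairs have at most 9 moduli. This suffices if $n\ge1/2$.

Let $n\le1/4$ and $a=h^0(\mathcal End_0G)$. Riemann–Roch gives $h(G)\ge15-4n-a$. So the pairs with this $G$ and with reduced $b$ already have at least $13-2a$ moduli. Hence $a\ge2$, which forces $G\cong A\oplus A$. Those pairs have $12-1-3=8$ moduli. ∎

**Lemma (2.3).** *On a smooth quintic, the reduced curves $\Delta\in|2K|$ whose double cover has irregularity $q$ form a family of dimension at most $9-q$.*

*Proof.* Let $\mathcal J$ be the multiplier ideal of $\frac12\Delta$. Then $q=h^1(\mathcal J(2))$ (see [Es]), and $H^1(\mathcal J(3))=0$ by Nadel vanishing. So the finite subscheme of $\mathbb P^3$ defined by $\mathcal J$, if nonempty, has $h$-vector $(1,h_1,h_2,q)$ with $h_1\le3$. Macaulay's growth bound gives $q\le1+h_1+h_2$, that is, $h^0(\mathcal J(2))\le10-q$. This also holds if the subscheme is empty.

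Any family of reduced curves is equisingular near its general member. Its tangent vectors there lie in the adjoint ideal of $\Delta$ [DH], which is contained in $\mathcal J$. So its dimension is at most $h^0(\mathcal J(2))-1$. ∎

**Proposition (2.4).** *Assume $(*)$. The obstructed sheaves in $\mathcal M(c)$ have at most $4c-3\chi-2$ moduli. The stack $\mathcal M(c)$ is a normal local complete intersection of the expected dimension, and the stable bundles are dense in it.*

*Proof.* Let $\varphi:F\to F\otimes K$ be nonzero and traceless. It extends to $G=F^{**}$. Put $m=c-c(G)$. If $(G,[\varphi])$ is in the first class, the sheaves $F$ have at most $3c-\chi-1\le4c-3\chi-2$ moduli by (B).

For the second class we use that the $\varphi$-invariant subsheaves of colength $m$ depend on at most $2m$ parameters. Indeed, consider a point of the support with length $r$. If $\varphi$ vanishes there, the point moves in dimension at most one and the quotient in dimension at most $2r-1$. If not, the general punctual quotient is not invariant, and the dimensions are at most $2$ and $2r-2$. So these $F$ have at most $2c+\beta$ moduli.

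For $d=5$ we have $2c+8<4c-16$, and $4c$ is an integer, so the required bound follows. For $d\ge6$ we use $h^0(2K)=K^2+\chi$ and obtain
$$(4c-3\chi-2)-(2c+\beta)\ge10p-4\chi-K^2-g-kd=\tfrac12(d^2+d-22)>0 .$$
By (A) and Serre's criterion, $\mathcal M(c)$ is a normal local complete intersection.

Suppose that the general member of a component has colength $m\ge1$ in its double dual $G$. Then the bundles $G$ have $u\ge4c-3\chi-3m$ moduli, so $h(G)\ge m$ by (A). The number $u$ is too large for the first class. The corresponding pairs have at least $u+m-1\ge4c-3\chi-1-2m$ moduli, which is too many for the second class. So the bundles are dense.

Finally, by (1.1) and (D), strictly semistable bundles have at most $\max(3c-\chi-1,2c-2)<4c-3\chi$ moduli. ∎

## §3 The variation of the determinant

From now on we assume $(*)$. Let $\mathcal U$ be the space of pairs consisting of a smooth surface of degree $d$ and a class in its $H^2(\mu_2)$. It is a finite étale cover of the space of smooth surfaces.

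Given $(S,L)$, put $R=\mathbb C[[t]]$. Choose an arc $\operatorname{Spec}R\to\mathcal U$ with closed point $(S,L\bmod2)$ which dominates the component of that point. Let $\mathcal S$ be the surface over $R$, and $(S_\eta,w)$ the geometric generic fibre. By the Noether–Lefschetz theorem $\operatorname{Pic}S_\eta=\mathbb ZH$. Its ground field is isomorphic to $\mathbb C$, so Theorem (1.4) applies to it.

**Proposition (3.1).** *Specialization gives a bijection $X\mapsto X_0$ from the connected components of the Gieseker moduli space for $(S_\eta,w,c)$ to the components of $\mathcal M_S(L,c)$. In particular, their number depends only on the monodromy orbit of $L \bmod 2$.*

*If $w\ne0,H$ and $G$ belongs to $X$, then every semistable specialization of $G$ belongs to $X_0$.*

*Proof.* Represent the Brauer class by an Azumaya algebra on the family, trivial if $w=0$ or $H$. This gives a relative Gieseker moduli space $M_R$, projective over $R$ [Si, Thm. 4.7], [Y]. By (2.4) its special fibre is normal and has the same components as $\mathcal M_S(L,c)$.

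The determinant of a twisted sheaf is trivial and so extends over $R$. Hence (A) holds relative to $R$, with the same number of equations. By (2.4) these equations form a regular sequence on the special fibre. So the relative stack of semistable sheaves is flat and normal along the special fibre, and so is $M_R$. This persists after any finite extension of $R$.

Since $R$ is complete, the connected components of $M_R$ correspond to those of its special fibre. Every irreducible component meets the special fibre, by properness. So each connected component is irreducible, and it dominates $\operatorname{Spec}R$. This proves the bijection.

For the last assertion, take in a family specializing $G$ a flat family of subsheaves of colength $c-c(G)$, supported at locally free points. Its special member lies in the closure of $X$. By normality of the relative stack, the special fibre of that closure is $X_0$. ∎

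For $w\in H^2(S,\mathbb Z/2)$, the square of an integral lift is well defined modulo 4.

**Lemma (3.2).** *Two classes different from $0$ and $H$ are in the same monodromy orbit if they have the same values of $wH\bmod2$ and $w^2\bmod4$.*

*Proof.* By the theorem of Ebeling and Beauville [Be], the monodromy group consists of the isometries of $H^2(S,\mathbb Z)$ which fix $H$ and have real spinor norm one.

The lattice $H^\perp$ is even and indefinite, of large rank, with cyclic discriminant group. So it splits off a hyperbolic plane [Ni, Cor. 1.13.5]. Write $H^2(S,\mathbb Z)=\langle e,e'\rangle\oplus\Lambda$ with $e^2=e'^2=0$, $ee'=1$ and $H\in\Lambda$. The monodromy group contains the reflection exchanging $e$ and $e'$. For $y\in\Lambda\cap H^\perp$ it also contains the Eichler transvection
$$t_y(x)=x+(xe')y-\big(xy+\tfrac12y^2(xe')\big)e' .$$

Let $x=ae+a'e'+z$, with $z\in\Lambda$, lift a class $w\ne0,H$. If $a$ and $a'$ are even, there is a $y$ with $zy$ odd, and $t_y$ makes $a'$ odd. Using the reflection and changing the lift, we may assume $a=1$.

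Given two classes with the same invariants, we can change the $z_i$ by elements of $2\Lambda$ so that $z_1H=z_2H$. We can then change $a_1'$ by an even number so that $x_1^2=x_2^2$. Now $t_{z_2-z_1}(x_1)=x_2$. ∎

**Corollary (3.3).** *It suffices to prove that $\mathcal M_S(L,c)$ is nonempty and connected in the following two cases.*

1. *$\operatorname{Pic}S=\mathbb ZH$ and $L\in\{0,H\}$.*
2. *$\operatorname{Pic}S=\mathbb ZH\oplus\mathbb Z\Gamma$ and $L=H+\Gamma$. Here $\Gamma$ is a smooth connected curve of degree $j\le4$ and genus at most one, and it is rational if $d$ is odd.*

*Proof.* The ideal sheaf of such a curve is generated by cubics. So a very general surface of degree $d$ containing it is smooth, with Picard group $\mathbb ZH\oplus\mathbb Z\Gamma$ [Lo, Cor. II.3.8], [BN]. On it $H+\Gamma\not\equiv0,H\bmod2$.

Since $w^2\equiv wK\bmod2$, the invariants of Lemma (3.2) take at most four values. We have
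$$(H+\Gamma)H=d+j,\qquad(H+\Gamma)^2=d+(2-k)j+2g(\Gamma)-2 .$$
For odd $d$, rational curves of degrees $1,2,3,4$ realize all four values. For even $d$, a line, a conic, a plane cubic and an elliptic quartic do. Now apply (2.4) and (3.1). ∎

In case 2 put $\gamma=j^2/d-\Gamma^2>0$. Every type is then of the form $\xi=aH+b\Gamma$ with $a,b$ odd, and
$$\xi^2=(\xi H)^2/d-b^2\gamma .\tag2$$
Moreover all gaps on $S_\eta$ are infinite in this case. So (1.4) and (3.1) show that a bundle $G$ with $c(G)\le c_*$ belongs to each component of $\mathcal M(c)$.

## §4 The irreducibility of the moduli space

**Proposition (4.1).** *For $d=5$ and $c>12$, the stack $\mathcal M(c)$ is nonempty and connected in both cases of (3.3).*

*Proof.* Here $c_*=15/2$ and $g=6$. Note that if a bundle with a subsheaf of type $\xi$ belongs to a component, then that component contains a member of $V(\xi,c)$.

*Case 1.* The stack $V(L,c)$ is irreducible by (1.1), since $\ell\ge13>h^0(K+L)$. Its general member is semistable. So it is enough to find, belonging to each component, a bundle with a subsheaf of type $L$. By (1.4) we may assume that we have a bundle $G$ with $c(G)\le15/2$.

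If $L=H$, then $\chi(G)=10-c_2(G)>0$ and $h^2(G)=h^0(G)$. A section gives the subsheaf.

If $L=0$, then $\chi(G(1))=10-c_2(G)>0$ and $h^2(G(1))=0$. So the gap is attained by type $0$ or $2H$. In the latter case we apply (1.3), with $c(G)\le7$, $c(G')\le12$ and $c\ge13$.

*Case 2.* Now $\Gamma^2=-j-2$.

*Step 1. A bundle $G$ with $c(G)\le15/2$ and $H^0(G)\ne0$ belongs to each component.*

Take the family $Y$ on $S_\eta$ given by (1.4), and consider its specializations to $S$. By (2) none is strictly semistable, since $\xi H=0$ forces $|b|\ge5$ and $\xi^2\le-80$. For a bundle $G$ with determinant $L$ we have
$$\chi(G)=9-c_2(G),\qquad H^2(G)^*=H^0(G(-\Gamma))\subset H^0(G).$$
Our specializations have $c_2=c'+(3+j)/4$, so $c_2\le9$. Passing to double duals, we are done unless all of them are locally free with $c_2=9$. In that case it is enough to find one with some nonzero cohomology.

Then $\dim Y\ge18-j>0$. Choose a complete curve in $Y$. After a finite extension of $R$, let $W$ be its closure in the relative moduli space. The endomorphism bundles form a vector bundle $\mathcal A$ on $W\times_R\mathcal S$. Its determinant of cohomology along $W$ is a line bundle on $\mathcal S$ with class $-\operatorname{pr}_*c_2(\mathcal A)$. Since $\operatorname{Pic}S_\eta=\mathbb ZH$, we get $\operatorname{pr}_*c_2(\mathcal A)=rH$ on both fibres. Here $r>0$, because $\theta$ is ample on $Y$.

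Apply Grothendieck–Riemann–Roch on the normalized components of the special fibre of $W$, counted with multiplicity. As $\chi(G)=0$, the total degree of $\det R\Gamma(G)$ is
$$-\tfrac18\,rH(L-K)=-rj/8\ne0 .$$
So some $G$ has nonzero cohomology, as required.

*Step 2. The possible types.*

Saturating the section gives a type $\xi$ with $0\le\xi H\le5+j$ and $\xi^2\ge-4c(G)\ge-30$. By (2), either $|b|=1$, or $j=1$ and $|b|=3$. This leaves three possibilities, listed with the length $\ell=c+\xi^2/4$.

| $\xi$ | $\ell$ | $h^0(K+\xi)$ |
|---|---|---|
| $H+\Gamma$ | $\ge14$ | $\le9+j$ |
| $H-\Gamma$ | $\ge14-j$ | $9-2j$ |
| $H-3\Gamma$, with $j=1$ | $\ge6$ | $0$ |

The first entry of the last column comes from restriction to $\Gamma$. The second is the number of quadrics through $\Gamma$. The third holds because $2H-3\Gamma$ is negative on the nef class $H-\Gamma$.

By (1.1) all three stacks $V(\xi,c)$ are irreducible. So the semistable members of each lie in a single component of $\mathcal M(c)$.

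*Step 3. These components coincide.*

Let $\xi$ be one of the last two types and put $m=j+2$. We join $V(\xi,c)$ to $V(\xi+2\Gamma,c)$.

By the table and (1.1), the general $G\in V(\xi,c-m)$ is locally free. It is semistable, since otherwise $Z$ would lie on a curve of degree less than $\xi H/2\le2$. Also $Z$ misses $\Gamma$.

Choose a line subbundle $M\subset G|_\Gamma$ with quotient $M'$ and $\deg M\ge\deg M'$. It differs from $A|_\Gamma$, as $\xi\Gamma>0$. Let $E$ be the modification of $G(\Gamma)$ given by $M(\Gamma)$. Then $A$ is saturated in $E$, there is an exact sequence
$$0\to M'\to E|_\Gamma\to M(\Gamma)\to0,$$
and $G$ is the modification of $E$ given by $M'$.

Take $M''\subset M'$ of colength $m$. Since $\deg M''\le\deg M(\Gamma)$ and $\Gamma$ is rational, the map $M''\to E|_\Gamma$ deforms to one that does not factor through $M'$. This deforms a colength $m$ subsheaf of $G$ to a sheaf $F$ with $F\cap A=A(-\Gamma)$. By openness $F$ is semistable, and it lies in $V(\xi+2\Gamma,c)$. ∎

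**Proposition (4.2).** *For $d\ge6$ and $c\ge5p$, the stack $\mathcal M(c)$ is nonempty and connected in both cases of (3.3).*

*Proof.* In case 1 we put $\Gamma=0$ and $j=0$.

*Step 1. The stack $\mathcal M^+(c)\supset\mathcal M(c)$ of sheaves with gap at least $-2d$ is normal, and $\mathcal M(c)$ is dense in it.*

By (1.1), (B) and (D), the sheaves with gap $-yd$, $0<y\le2$, have at most
$$3c-\chi-1+y^2d/4+ykd/2+f(k-y)$$
moduli. This is convex in $y$, and $f(k-2)=p-(d-3)^2$. So it is at most $3c+3d-11\le4c-3\chi-2$. The claim follows from (A) and (2.4).

It therefore suffices to show that $\mathcal M^+(c)$ is connected. It is nonempty, as it contains subsheaves of $\mathcal O\oplus L$.

*Step 2. To each component of $\mathcal M(c)$ belongs a bundle $G$, of gap $xd$, with*
$$n:=c(G)+x^2d/4\le5p-g/2 .\tag3$$

Suppose first that $c(G)\le c_*$. Let $\eta=aH+\Gamma$, where $a\ge k/2$ is the least integer with $K+\eta\equiv L\bmod2$. Then $\eta^2\ge k^2d/4-2$. The twist of $G$ with determinant $K+\eta$ has Euler characteristic
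$$2\chi+\frac{\eta^2-K^2}4-c(G)\ \ge\ \frac14\Big(\eta^2-\frac{d(d-2)(d-7)}6\Big)>0 .$$
So its $H^0$ or $H^2$ is nonzero, and in either case $x\le k+a+j/d$.

For $d=6,7,8$ this gives $x\le4,\ 6,\ 15/2$. Hence $n+g/2\le44,\ 97,\ 165$, while $5p=50,\ 100,\ 175$. For $d\ge9$ it gives $x\le\frac32(d-3)+\frac4d$, and
$$48\,(5p-g/2-n)\ge7d^3-72d^2+77d+168-192/d>0 .$$

It remains to treat the second alternative of (1.4), which occurs only in case 1. There $Y$ contains a bundle $G$ whose gap is attained by $\xi=xH$ with $x\le k/2$, and $n$ is the length of the corresponding scheme $Z$.

Suppose $n\ge h^0(K+\xi)+2$. Then $V(\xi,c(G))$ is irreducible, and the general member of $V(\xi,c(G)-1)$ is a semistable bundle. A colength one subsheaf of that bundle containing $A$ would be a non-locally free member of $Y$, which is impossible. Thus $n\le\chi+3K^2/8+1$. This implies (3), since $K^2\le6p$ and $g\le p$.

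*Step 3. Joining $G$ to $\mathcal O\oplus L$.*

Apply (1.3) repeatedly until the gap is less than $2d$. All bundles encountered have invariant at most $n$, so by (3) they belong to the same component. Scaling the extension class of the last one to zero and taking the double dual, we reach $A\oplus B$. Its type $\xi$ satisfies $0\le\xi H<2d$, so we have stayed in $\mathcal M^+(c)$. In case 1 this bundle is $\mathcal O\oplus L$.

In case 2 the coefficient $b$ of $\Gamma$ has not changed. We have $b^2\gamma/4\le n$, by (2) and the nonnegativity of the length of $Z$. So all split bundles with the same or smaller $|b|$ have invariant at most $n$.

Let $0\le\xi H\le2d$, and let $C$ be $\Gamma$ or a smooth plane section. The bundles $(A\oplus B)(-C)$ and $A\oplus B(-2C)$ are modifications of $A\oplus B(-C)$, and all such modifications have gap at least $-2d$. By Lemma (1.2) and (3), the split bundles of types $\xi$ and $\xi-2C$ belong to the same component of $\mathcal M^+(c)$.

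The types $\xi$ and $-\xi$ give the same split bundle. So, replacing $\xi$ by $2H-\xi$ if necessary, we may assume $b>0$. While $b\ge3$ we subtract $2\Gamma$, and add $2H$ if the degree becomes negative. We end with $b=1$ and $0\le\xi H\le2d$, that is, with $\xi=H+\Gamma=L$. ∎

Combining (2.4), (3.3), (4.1) and (4.2) gives the main result.

**Theorem (4.3).** *Let $S\subset\mathbb P^3$ be any smooth surface of degree $d\ge5$ and $L$ any line bundle on it. Under $(*)$, the stack $\mathcal M_S(L,c)$ is a nonempty, irreducible, normal local complete intersection, and the stable bundles are dense in it. Consequently the Gieseker moduli space and the moduli space of stable bundles are irreducible and normal of dimension $4c-3\chi$.* ∎

**Proposition (4.4).** *On every smooth surface of degree $d\ge5$, the Gieseker moduli space with $L=\mathcal O$ and $c_2=3p$ is reducible.*

*Proof.* The general subsheaf $F\subset\mathcal O^2$ of colength $3p$ is Gieseker stable. These sheaves have $9p-3=4c-3\chi$ moduli.

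The general one is unobstructed. To see this, choose three lines in $\mathbb C^2$ and impose each at $p$ general points. An element of $\mathfrak{sl}_2\otimes H^0(K)$ which preserves a line at $p$ general points preserves it everywhere. If it preserves all three lines, it is zero. So these sheaves are dense in an irreducible component, whose stable members satisfy $\hom(F,\mathcal O)\ge2$.

Now let $G$ be a general extension of $I_Z$ by $\mathcal O$, with $Z$ of length $p+1$. It is locally free and $\hom(G,\mathcal O)=1$. Its general subsheaf of colength $2p-1$ is Gieseker stable, because $2p-1>p+1$. This subsheaf lies outside that component. ∎

**Remark (4.5).** The sharpness for quintics concerns the bound common to all determinants. For a particular determinant a smaller bound may hold, as [MS2] shows for $K$ on a very general quintic. For $d\ge6$ we do not know whether $c>3p_g$ suffices on every smooth surface and for every $L$.
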